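\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Hom{\operatorname{Hom}}
\def\rank{\operatorname{rank}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\title{A short proof of the existence of two non-contractible closed geodesics on bumpy Finsler manifolds with fundamental group $\Z_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Duan, Liu and Wang recently showed that a bumpy Finsler metric on a compact manifold with fundamental group $\Z_2$ has two distinct non-contractible closed geodesics. We give a short proof of their theorem from Morse theory, Bott's iteration formula, Kronecker's theorem and textbook homotopy theory.}
\end{abstract}

{\bf Key words}: Non-contractible closed geodesics; Bumpy Finsler metrics; Bott's formula; Kronecker's theorem; Minimal models

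{\bf AMS Subject Classification}: 53C22, 58E10, 55P62.

\section{Introduction and outline of the proof}

\subsection{Introduction}

Katok's examples \cite{Kat} of 1973 show that a compact Finsler manifold may have only finitely many closed geodesics. Even a second one is hard to find, because the iterates of the first already give infinitely many critical orbits of the energy.

Throughout, $(M,F)$ is a compact connected Finsler manifold without boundary. The iterates of a closed geodesic $c:S^1=\R/\Z\to M$ are $c^m(t)=c(mt)$, and $c$ is {\it prime} if it is not an iterate of a shorter closed geodesic. Two prime closed geodesics are {\it distinct} if they do not differ by a shift of the parameter. When $F$ is reversible, $c$ is also identified with $c^{-1}(t)=c(-t)$. The metric is {\it bumpy} if, for every closed geodesic $c$, prime or not, the linearized Poincar\'e map $P_c$ does not have the eigenvalue $1$.

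For bumpy metrics on simply connected manifolds, a second closed geodesic was found by Fet \cite{Fet} in 1965 in the reversible case, and by Duan, Long and Wang \cite{DLoW} in 2016 in general. Abreu, Gutt, Kang and Macarini \cite{AGKM} extended this to finite fundamental groups, without prescribing homotopy classes. Two {\it non-contractible} closed geodesics were obtained for bumpy metrics on $\R P^3$ by Duan, Long and Xiao \cite{DLX}, on $\R P^2$ by Taimanov \cite{Tai}, on all $\R P^n$ by Liu and Xiao \cite{LiX}, and on non-simply connected spherical space forms by Liu, Long and Xiao \cite{LLX}. In 2026, Duan, Liu and Wang \cite{DLiW} proved the following two theorems.

\head{Theorem 1.1.} {\it If $\pi_1(M)=\Z_2$, then every bumpy irreversible Finsler metric on $M$ has at least two distinct non-contractible closed geodesics.}

\head{Theorem 1.2.} {\it The same holds for every bumpy reversible Finsler metric on such a manifold, in particular for every bumpy Riemannian metric.}

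\medskip
The purpose of this paper is to give a simpler proof of both.

\head{Remark 1.3.} The proof in \cite{DLiW} follows the four cases of the classification of Grove, Halperin and Vigu\'e-Poirrier \cite{GHV}. It computes equivariant cohomology through a $\Z_2$-equivariant minimal model of the universal cover and the model of \cite{VPB}. It then uses Long's precise iteration formulae, separately for orientable and non-orientable geodesics, the mean index identity, the common index jump theorem \cite{LoZ}, and the theorem of \cite{LiX} on systems of irrational numbers, with a further division by rank. None of these results is used below.

\subsection{Outline of the proof of Theorem 1.1}

Suppose that there is only one prime non-contractible closed geodesic $c$. It minimizes the energy in the space $\Lambda$ of non-contractible loops, so its index is $i(c)=0$. All its odd iterates then have even index. Hence the number $M_q$ of odd iterates of index $q$ is the $q$-th Betti number of $X=\Lambda\times_{S^1}ES^1$. From $M_0=1$ it follows that the mean index $\hat i(c)$ is positive and that $M_q$ is bounded. Two independent facts now give a contradiction.

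\smallskip
(a) {\it If $M_q$ is eventually periodic, then $i(c)=\hat i(c)$} (Proposition 2.4). The difference $i(c^m)-m\hat i(c)$ is a sum of sawtooth functions on a torus. Periodicity prevents this sum from jumping along suitable rational circles, and its mean over each such circle is zero.

\smallskip
(b) {\it If $X$ is simply connected and its Betti numbers are bounded and vanish in odd degrees, then they are eventually periodic} (Proposition 3.4). We look at the lowest generators of the minimal model of $X$ itself, and find that there is no room for a fourth.

\smallskip
Some of the ideas have precedents. Comparing two blocks of iterates whose indices differ in a single place, by means of Kronecker's theorem, is the method of \cite{LiX,LLX,DLiW}. Jumps of the index on the closure of an orbit in a torus are also studied by Ginzburg and G\"urel \cite{GG}. What we add in (a) is the use of a rational circle and the averaging over it, which replace the analysis of systems of irrational numbers. In (b), obtaining unbounded Betti numbers from two polynomial generators is the easiest case of an argument of Vigu\'e-Poirrier and Sullivan \cite{VPS}, and the two rings we arrive at are those of cases (ii) and (iii) of \cite[Proposition 3.2]{DLiW}. Theorem 1.2 needs neither (a) nor (b). It follows from counting orbits of index zero, as in the last step of \cite{DLiW}.

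\smallskip
We write $\N=\{1,2,\dots\}$, and $[x]$ and $\{x\}$ for the integer and fractional parts of $x\in\R$. Homology and cohomology have rational coefficients unless others are shown.

\section{Indices of iterated closed geodesics}

Let $i(c)$ be the Morse index of a closed geodesic $c$, and let $\hat i(c)=\lim_{m\to\infty}i(c^m)/m$. Bott's formula holds whether or not $c$ preserves orientation.

\head{Theorem 2.1.} (\cite{Bot}; for Finsler metrics see \cite[Chapter 4]{Rad2} or \cite[Section 3]{Rad3}) {\it There is a function $I:\R/\Z\to\N\cup\{0\}$ with $I(-t)=I(t)$, constant near every $t$ for which $e^{2\pi\sqrt{-1}t}$ is not an eigenvalue of $P_c$, such that
$$ i(c^m)=\sum_{l=0}^{m-1}I(l/m)\qquad\mbox{for all } m\in\N. $$}

\head{Lemma 2.2.} {\it Let $c$ be a closed geodesic of a bumpy metric.

(i) There are $r\ge0$, integers $a_1,\dots,a_r$ and a vector $\theta\in\R^r$ with irrational coordinates such that
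\begin{equation}\label{saw}
i(c^m)=m\hat i(c)+\Phi(m\theta),\qquad\mbox{where}\quad
\Phi(x)=\sum_{j=1}^r a_j\bigl(2\{x_j\}-1\bigr).
\end{equation}

(ii) If $m$ is odd, then $i(c^m)\equiv i(c)\pmod 2$.

(iii) If $i(c^m)>0$ for some $m$, then $\hat i(c)>0$.}

\head{Proof.} Since $P_{c^m}=P_c^m$, no eigenvalue of $P_c$ is a root of unity. So the eigenvalues on the unit circle are $e^{\pm2\pi\sqrt{-1}\theta_j}$ with distinct irrational $\theta_1,\dots,\theta_r\in(0,\frac12)$. Let $a_j=I(\theta_j+)-I(\theta_j-)$. On the rational points of $[0,1)$ we have $I=i(c)+\sum_j a_j{\bf 1}_{(\theta_j,1-\theta_j)}$. Counting the fractions $l/m$ in these intervals gives
$$ i(c^m)=m\,i(c)+\sum_{j=1}^r a_j\bigl(m-1-2[m\theta_j]\bigr). $$
This proves (ii), and also (i), with $\hat i(c)=i(c)+\sum_ja_j(1-2\theta_j)$. In (iii), $I$ is positive at a rational point, hence on an interval, and so $\hat i(c)=\int_0^1I(t)\,dt>0$.\eop

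We use Kronecker's theorem in its general form.

\head{Theorem 2.3.} (cf. \cite[Chapter III]{Cas}) {\it Let $\omega,y\in\R^r$, and suppose that $p\cdot y\in\Z$ for every $p\in\Z^r$ with $p\cdot\omega\in\Z$. Then $l\omega\to y$ in $\R^r/\Z^r$ along some sequence of integers $l\to+\infty$.}

\medskip
For a closed geodesic $c$ of a bumpy metric put
\begin{equation}\label{Mq}
M_q=\#\{m\in2\N-1\mid i(c^m)=q\}.
\end{equation}
We have $|\Phi|\le C:=\sum_j|a_j|$. So if $\hat i(c)>0$, then (\ref{saw}) gives
\begin{equation}\label{growth}
\sup_qM_q<\infty\qquad\mbox{and}\qquad M_0+\dots+M_q=\frac{q}{2\hat i(c)}+O(1).
\end{equation}

\head{Proposition 2.4.} {\it Let $c$ be a closed geodesic of a bumpy metric with $\hat i(c)>0$. If there is $k\in\N$ such that $M_{q+k}=M_q$ for all large $q$, then $i(c)=\hat i(c)$.}

\head{Proof.} By (\ref{saw}) we must show that $\Phi(\theta)=0$, and we may assume $r\ge1$. By (\ref{growth}) and periodicity, $\alpha=\hat i(c)$ is rational. Fix an even $N\in\N$ with $N\alpha\in k\N$. Let
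$$ L=\{x\in\R^r\mid p\cdot x=p\cdot\theta\ \mbox{ for all } p\in\Z^r \mbox{ with } p\cdot\theta\in\Q\}. $$
This affine subspace contains $\theta$ and is defined over $\Q$, so its rational points are dense in it. Since $\Phi$ is continuous at $\theta$, it suffices to prove $\Phi(\xi)=0$ for every $\xi\in L\cap\Q^r$ with no integer coordinate.

Fix such a $\xi$. No coordinate of $\theta-\xi$ vanishes, so the same is true of $\xi'-\xi$ for a rational point $\xi'\in L$ close to $\theta$. Clearing denominators, we get $b\in\Z^r$ with all $b_j\ne0$ and $\xi+\R b\subset L$. For $n\in\Z$ define
\begin{align*}
h_n(t)&=(2n+1)\alpha+\Phi(\xi+tb+2n\theta),\qquad t\in\R,\\
D_n&=\{t\in\R\mid \xi_j+tb_j+2n\theta_j\in\Z\ \mbox{ for some } j\}.
\end{align*}
Each $D_n$ is closed and discrete, and $h_n$ is continuous outside $D_n$. The union $D$ of all the $D_n$ is countable. Since $\xi$ is rational and every $\theta_j$ is irrational,
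\begin{equation}\label{disjoint}
D_0\subset\Q,\qquad D_n\cap\Q=\emptyset\quad\mbox{for } n\ne0.
\end{equation}
For $q\in\Z$ let $J_q$ be the finite set of $n\in\Z$ with $|(2n+1)\alpha-q|\le C$.

\head{Claim.} {\it For $t\notin D$ all $h_n(t)$ are integers. For each $q\in\Z$, the number $\#\{n\in J_q\mid h_n(t)=q\}$ is the same for all $t\notin D$.}

\medskip
Let $t\notin D$. As $\xi+tb\in L$, Theorem 2.3 applies to $\omega=N\theta$ and $y=\xi+tb-\theta$. Thus $(lN+1)\theta\to\xi+tb$ modulo $\Z^r$ along a sequence $l\to+\infty$. Along this sequence, for each fixed $n$,
$$ i(c^{lN+2n+1})-lN\alpha=(2n+1)\alpha+\Phi\bigl((lN+1)\theta+2n\theta\bigr)\longrightarrow h_n(t). $$
The left side is an integer, so it is eventually equal to $h_n(t)$. Given $l$, each odd $m$ equals $lN+2n+1$ for a unique $n$, and $i(c^m)=q+lN\alpha$ forces $n\in J_q$. Hence, for large $l$ in the sequence,
$$ \#\{n\in J_q\mid h_n(t)=q\}=M_{q+lN\alpha}=\lim_{s\to\infty}M_{q+sk}. $$
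The last expression does not involve $t$, and the Claim follows.

By the Claim and continuity, $h_n$ is locally constant outside $D_n$. Suppose that $h_0$ takes different values on the two sides of some $t_0\in D_0$, and let $q$ be its value on the right. Then $0\in J_q$. By (\ref{disjoint}), the finitely many $h_n$ with $n\in J_q\setminus\{0\}$ are constant near $t_0$. So the number in the Claim increases by exactly one as $t$ passes $t_0$, which is impossible.

Therefore $h_0$ is constant on $\R\setminus D_0$. This set contains $0$, so
$$ \Phi(\xi)=\int_0^1\Phi(\xi+tb)\,dt=\sum_{j=1}^ra_j\int_0^1\bigl(2\{\xi_j+tb_j\}-1\bigr)\,dt=0, $$
because each $b_j$ is a nonzero integer.\eop

\section{Morse theory and topology of non-contractible loops}

From now on $\pi_1(M)=\Z_2$. The non-contractible $H^1$-loops in $M$ form a connected space $\Lambda$, on which $S^1$ acts by shifting the parameter. A loop in $\Lambda$ has isotropy group $\Z_m$ with $m$ odd, since even iterates are contractible. The critical points in $\Lambda$ of the energy $E(\gamma)=\frac12\int_0^1F(\dot\gamma)^2dt$ are the non-contractible closed geodesics. We consider the circle bundle
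\begin{equation}\label{bundle}
S^1\longrightarrow\Lambda\times ES^1\longrightarrow X=\Lambda\times_{S^1}ES^1,
\end{equation}
whose total space is homotopy equivalent to $\Lambda$, and put $\bar\beta_q=\dim H_q(X)$. We recall the basic statement of equivariant Morse theory.

\head{Theorem 3.1.} (cf. \cite[Chapter 2]{Kli}, and \cite[Section 2]{Rad1}, \cite{Rad2} for Finsler metrics) {\it Let $F$ be bumpy. Then $E$ attains its minimum on $\Lambda$ and has finitely many critical orbits below each level. Up to $S^1$-homotopy equivalence, the sublevel sets change only at critical levels. There, for each critical orbit of index $i$ and isotropy group $\Z_m$, the negative disc bundle $S^1\times_{\Z_m}D^i$ is attached along its boundary.}

\medskip
A minimizer of $E$ on $\Lambda$ has index zero. It is prime, since otherwise it would be an iterate of a non-contractible loop of smaller energy.

\head{Lemma 3.2.} {\it Let $F$ be bumpy, and suppose that all critical orbits in $\Lambda$ have even index. Then $\bar\beta_q$ is the number of critical orbits of index $q$, exactly one orbit has index zero, and $X$ is simply connected.}

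\head{Proof.} A group of odd order preserves the orientation of $D^i$. So the equivariant homology of $S^1\times_{\Z_m}(D^i,\partial D^i)$ is $\Q$ in degree $i$ and zero otherwise. As all indices are even, the connecting homomorphisms for successive sublevel sets vanish, and the first assertion follows. The second holds because $\bar\beta_0=1$.

Thus $\Lambda$ is obtained, up to homotopy, from the orbit of a minimizer by attaching cells of dimension at least two. Hence the fibre of (\ref{bundle}) generates $\pi_1(\Lambda)$, and $\pi_1(X)=0$.\eop

The rest of this section does not involve the metric. Let $u\in H^2(X)$ be the rational Euler class of (\ref{bundle}). Let $\Omega$ be the fibre of the evaluation fibration $\Lambda\to M$, $\gamma\mapsto\gamma(0)$. It is homotopy equivalent to the based loop space of the universal cover $\tilde M$. Let $\iota:\Omega\to\Lambda\to X$ be the natural map. Note that $\iota^*u=0$.

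We use Serre's theorem \cite{Ser}: a simply connected space has finitely generated homotopy groups if and only if it has finitely generated integral homology groups.

\head{Lemma 3.3.} {\it Suppose that $X$ is simply connected.

(i) The groups $H_q(X;\Z)$ are finitely generated, and $u^n\ne0$ for all $n\in\N$.

(ii) There are integers $v_2=0$ and $v_3,v_4,\ldots\ge0$ such that $\rank\pi_q(\Lambda)=v_q+v_{q+1}$ for $q\ge2$. If $v_q=0$, then $\pi_q(\Omega)\otimes\Q\to\pi_q(\Lambda)\otimes\Q$ is onto.}

\head{Proof.} (i) The groups $\pi_q(M)=\pi_q(\tilde M)$, $q\ge2$, are finitely generated, since $\tilde M$ is compact. By the exact sequences of the two fibrations so are the $\pi_q(X)$, and hence the $H_q(X;\Z)$.

Let $e$ be the integral Euler class. For $\gamma\in\Lambda$ and odd $m$, the loop $\gamma^m\in\Lambda$ is fixed by $\Z_m$. So the canonical map $B\Z_m\to BS^1$ factors through $X$, and $e^n$ pulls back to a generator of $H^{2n}(B\Z_m;\Z)=\Z_m$. Since $m$ can be arbitrarily large, $e^n$ has infinite order. By finite generation, $u^n\ne0$.

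(ii) For $q\ge2$, the connecting map $\partial_q:\pi_q(M)\to\pi_{q-1}(\Omega)\cong\pi_q(M)$ of the evaluation fibration is an endomorphism of a finitely generated abelian group. Its kernel and cokernel therefore have the same rank, which we call $v_q$. The exact sequence
$$ 0\to\operatorname{coker}\partial_{q+1}\to\pi_q(\Lambda)\to\ker\partial_q\to0 $$
gives everything except $v_2=0$. From (\ref{bundle}) we have the exact sequence
\begin{equation}\label{low}
0\to\pi_2(\Lambda)\to\pi_2(X)\xrightarrow{\ \pm e\ }\Z\to\pi_1(\Lambda)\to0.
\end{equation}
The middle map is nonzero, because $\pi_2(X)=H_2(X;\Z)$ and $u\ne0$. So $\pi_1(\Lambda)$ is finite. It contains $\operatorname{coker}\partial_2$, whence $v_2=0$.\eop

We need two more classical facts.

\smallskip
{\it Sullivan's minimal model} \cite[Sections 12, 13 and 15]{FHT}. If $X$ is simply connected with finite Betti numbers, then $H^*(X)$ is the cohomology of a free graded commutative algebra $\wedge W$, $W=\bigoplus_{q\ge2}W^q$, with a differential $d$ whose values are decomposable. Here $W^q\cong\Hom(\pi_q(X),\Q)$, and the class of a cocycle evaluates on $\pi_*(X)$ through the linear part of the cocycle, that is, its component in $W$. A cocycle with nonzero linear part is not exact.

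\smallskip
{\it Hopf's theorem} \cite[Theorem 3C.4]{Hat}. The rational cohomology of a connected $H$-space with finite Betti numbers, such as $\Omega$, is a free graded commutative algebra.

\head{Proposition 3.4.} {\it Suppose that $X$ is simply connected, and that the numbers $\bar\beta_q$ are bounded and vanish for odd $q$. Then
$$ H^*(X)\cong\Q[u]\qquad\mbox{or}\qquad H^*(X)\cong\Q[u,\zeta]/(u\zeta), $$
where $\zeta$ has positive even degree. In particular, the sequence $(\bar\beta_q)_{q\ge1}$ is periodic.}

\head{Proof.} Through $\iota$, each class in $H^q(X)$, $q>0$, defines a linear form on $\pi_*(\Omega)\otimes\Q$. Products of classes of positive degree vanish on spheres. So classes with linearly independent forms pull back to classes of $H^*(\Omega)$ that are linearly independent modulo decomposables. These have even degree, so by Hopf's theorem they are algebraically independent. A polynomial algebra on two generators has graded pieces of unbounded dimension. We conclude:

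\smallskip
(A) {\it If a class $z$ defines a nonzero form, then $\iota^*z$ is not nilpotent.}

(B) {\it No two classes define linearly independent forms.}

\smallskip
Let $(\wedge W,d)$ be the minimal model of $X$. We have $u\in H^2(X)=W^2$, and we write $W=\Q u\oplus U$ as graded spaces. By (\ref{bundle}) and (\ref{low}), restriction identifies $U^q$ with $\Hom(\pi_q(\Lambda),\Q)$ for $q\ge2$. So Lemma 3.3(ii) gives:

\smallskip
(C) {\it $\dim U^q=v_q+v_{q+1}$ for $q\ge 2$. If $v_q=0$, then $U^q\to\Hom(\pi_q(\Omega),\Q)$ is injective.}

\smallskip
If $U=0$, then $H^*(X)=\Q[u]$. Otherwise let $k\ge2$ be the least degree with $U^k\ne0$.

\smallskip
{\bf Step 1.} {\it The second generator.} We have $v_k=0$, by Lemma 3.3(ii) if $k=2$ and by $U^{k-1}=0$ if $k>2$. For degree reasons $dU^k\subset\Q[u]$. No power of $u$ is exact, so $dU^k=0$. Hence $U^k$ injects into $H^k(X)$, and $k$ is even. By (B) and (C), $U^k=\Q z$, where $z$ defines a nonzero form. It follows that $v_{k+1}=1$, and therefore $U^{k+1}\ne0$.

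\smallskip
{\bf Step 2.} {\it The third generator.} Choose $0\ne y\in U^{k+1}$. Then $dy=f(u,z)$ is a polynomial, homogeneous of cohomological degree $k+2$, and $f\ne0$ because $H^{k+1}(X)=0$. Applying $\iota^*$ to the relation $f(u,z)=0$ in $H^*(X)$ and using (A), we see that $u$ divides $f$. Thus
$$ dy=u\zeta,\qquad \zeta=\lambda z+\mu u^{k/2},\qquad\lambda,\mu\in\Q. $$
Here $\lambda\ne0$, since no power of $u$ is exact. The differential subalgebra
$$ A=\wedge(u,z,y)=\Q[u,\zeta]\otimes\wedge(y) $$
has cohomology $\Q[u,\zeta]/(u\zeta)$, with basis $1$, $u^n$, $\zeta^n$ ($n\in\N$). The map $H(A)\to H^*(X)$ is injective. Indeed, in a homogeneous linear relation between a power of $\zeta$ and a power of $u$, the coefficient of the former vanishes by applying $\iota^*$ and (A). The other coefficient then vanishes by Lemma 3.3(i).

\smallskip
{\bf Step 3.} {\it There is no fourth generator.} Otherwise choose $w\in U^l\setminus A$ with $l$ least, so that $l\ge k+1$. Then $dw$ is a cocycle of $A$ which is exact in $\wedge W$. By Step 2, $dw=da$ for some $a\in A$ of degree $l$. The cocycle $w-a$ has nonzero linear part, so it is not exact, and $l$ is even. Hence $l\ge k+2$, and the linear part of $w-a$ is $w$.

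By the choice of $l$ we have $U^{l-1}\subset A$. If $l=k+2$, this gives $v_{k+1}+v_l=1$. If $l>k+2$, it gives $v_{l-1}+v_l=0$. In both cases $v_l=0$. By (C), the class of $w-a$ defines a nonzero form. So does $z$, in a different degree, and this contradicts (B).

\smallskip
Therefore $\wedge W=A$ and $H^*(X)\cong\Q[u,\zeta]/(u\zeta)$. The basis in Step 2 shows that $\bar\beta_{q+k}=\bar\beta_q$ for $q\ge1$.\eop

\section{Proofs of the main theorems}

Let $c$ be a minimizer of $E$ on $\Lambda$, so that $c$ is prime and $i(c)=0$. Every non-contractible closed geodesic is an odd iterate of a prime non-contractible one. In both proofs we suppose that no prime non-contractible closed geodesic is distinct from $c$.

\head{Proof of Theorem 1.1.} The critical orbits in $\Lambda$ are the $S^1\cdot c^m$ with $m\in2\N-1$. They have even index by Lemma 2.2(ii). By Lemma 3.2, $X$ is simply connected, $\bar\beta_q$ equals the number $M_q$ of (\ref{Mq}), and $M_0=1$. Hence $i(c^3)>0$, and $\hat i(c)>0$ by Lemma 2.2(iii).

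The numbers $\bar\beta_q=M_q$ vanish for odd $q$ and are bounded by (\ref{growth}). By Proposition 3.4 they are periodic for $q\ge1$. Proposition 2.4 now gives
$$ 0=i(c)=\hat i(c)>0, $$
a contradiction.\eop

\head{Proof of Theorem 1.2.} The critical orbits in $\Lambda$ are the $S^1\cdot c^{\pm m}$ with $m\in2\N-1$. Reversal of loops preserves $E$, so $i(c^{-m})=i(c^m)$, and this is even by Lemma 2.2(ii). By Lemma 3.2 only one orbit has index zero, so $S^1\cdot c=S^1\cdot c^{-1}$. Thus $c(t)=c(s-t)$ for some $s$ and all $t$. This gives $\dot c(s/2)=0$, which is impossible for a non-constant geodesic.\eop

\end{document}
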